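# A short proof of the Mytnik–Salisbury theorem, and its critical case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mytnik and Salisbury proved that the stochastic Volterra equation with kernel $(t-s)^{-\alpha}$ has a pathwise unique solution when the noise coefficient is Hölder continuous of order $\gamma>1/(2(1-\alpha))$. We give a short, elementary proof. It uses one beta integral, one moment estimate and one inequality between real numbers. The same estimate constructs the strong solution directly. One further step gives pathwise uniqueness at the critical exponent $\gamma=1/(2(1-\alpha))$, with any Lipschitz drift, as recently conjectured by Huber.

## 1. Introduction

Fix $\alpha\in(0,\frac12)$ and put
$$a=1-\alpha,\qquad H=\tfrac12-\alpha,\qquad \gamma_*=\frac1{2a}\in(\tfrac12,1).$$
Let $B$ be a Brownian motion for a filtration $(\mathcal F_t)$ satisfying the usual conditions, and let $f:[0,\infty)\to\mathbb R$ be continuous. Consider
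$$X_t=f(t)+\int_0^t(t-s)^{-\alpha}\sigma(X_s)\,dB_s,\qquad t\ge0.\tag{1}$$
Solutions are continuous adapted processes. A solution is *strong* if it is adapted to the augmented filtration of $B$.

**Theorem 1 (Mytnik–Salisbury).** *Suppose that $|\sigma(x)-\sigma(y)|\le L|x-y|^\gamma$ for all $x,y$, where $\gamma\in(\gamma_*,1]$. Then (1) has a strong solution, and any two solutions are indistinguishable.*

Theorem 1.1 of [MS] is the case $f(t)=x_0+\int_0^t(t-s)^{-\alpha}\mathsf g(s)\,ds$, with $\mathsf g$ bounded and continuous. Allowing general $f$ also covers the SPDE version [MS, Theorem 2.5], because a solution of that SPDE is determined by its values at the origin.

### Previous work

The proof in [MS] follows Mytnik, Perkins and Sturm [MPS]. It lifts (1) to a degenerate SPDE and applies the Yamada–Watanabe method [YW] to spatial mollifications of the solution. To control the Itô correction, it improves the Hölder modulus of the difference of two solutions near its zeros by an iterated chaining argument. This takes Sections 4–7 of [MS].

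Prömel and Scheffels [PS] extended that method to time-dependent coefficients. They also allow a Lipschitz drift $b$, provided that locally
$$|b(t,x)-b(t,y)|\le C|\sigma(t,x)-\sigma(t,y)|.\tag{2}$$
I know of no earlier proof of Theorem 1 simpler than these.

Pathwise uniqueness can fail for $\gamma<\gamma_*$. Neuman [N] and Huber [H1] proved this for $\gamma=\frac12$, and Xiong and Zheng [XZ] and Huber [H2] proved it up to the threshold. The last two papers leave $\gamma=\gamma_*$ open, and [H2] conjectures uniqueness there.

For the stochastic heat equation, Li, Xiong and Yang [LXY] recently reached the critical exponent $\frac34$. Like us, they estimate an $L^1$ error over short time intervals. They restart the equation on each interval and compare it with an auxiliary linear SPDE, for which they prove a positivity theorem. We need no auxiliary equation and no comparison theorem.

### What is new

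The main contribution is the proof of Theorem 1 in Sections 2–4. It uses no SPDE, no Yamada–Watanabe functions, no Itô formula, no iteration of Hölder exponents and no weak solutions. The only results quoted are the Burkholder–Davis–Gundy (BDG) inequality, the stochastic Fubini theorem and Kolmogorov's continuity criterion. The proof also gives a convergence rate for the Euler scheme.

Section 5, which is not needed for Theorem 1, settles the critical case and removes condition (2).

**Theorem 2.** *Let $b,\sigma:[0,\infty)\times\mathbb R\to\mathbb R$ be Borel and locally bounded. Suppose that for each $R$ there is an $L$ such that*
$$|b(t,x)-b(t,y)|\le L|x-y|,\qquad|\sigma(t,x)-\sigma(t,y)|\le L|x-y|^{\gamma_*}$$
*whenever $t,|x|,|y|\le R$. Then any two solutions of*
$$X_t=f(t)+\int_0^t(t-s)^{-\alpha}\big(b(s,X_s)\,ds+\sigma(s,X_s)\,dB_s\big)$$
*are indistinguishable.*

### The idea

Let $Z$ be the difference of two solutions, extended by $0$ to negative times. The conditional mean of $Z_t$ given $\mathcal F_{t-h}$ is an average of past values of $Z$. A fraction of the weight, of order at least $h^a$, falls on negative times. So $\sup_t E|Z_t|$ is contracted by a factor $1-\mathrm{const}\cdot h^a$.

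The noise arriving during $[t-h,t]$ is centred, so it can increase $E|Z_t|$ only by changing the sign. This costs $O(h^{H/(1-\gamma)})$. The contraction wins when $H/(1-\gamma)>a$, which is exactly the condition $\gamma>\gamma_*$.

The averaging formula is of a known type; see Gripenberg and Norros [GN] and Abi Jaber, Larsson and Pulido [ALP, Theorem 4.5]. Its weight is the Dynkin–Lamperti overshoot density of a stable subordinator. We prove the formula below. The exponent $H/(1-\gamma)$ already appears in [MS, Corollary 5.2].

## 2. Preliminaries

### Stochastic convolutions

Fix $T>0$, and write $\|\cdot\|_k$ for the $L^k(\Omega)$ norm. For $k\ge2$, the BDG and Minkowski inequalities give
$$\Big\|\int Y_s\,dB_s\Big\|_k^2\le C_k\int\|Y_s\|_k^2\,ds.\tag{3}$$
Call a progressive process $D$ *admissible* if $\sup_{s\le T}\|D_s\|_k<\infty$ for every $k<\infty$. For such $D$ put
$$I(D)_t=\int_0^t(t-s)^{-\alpha}D_s\,dB_s.$$
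Since $(x-y)^2\le x^2-y^2$ for $x\ge y\ge0$, we have for $s<t$
$$\int_0^s\big((s-v)^{-\alpha}-(t-v)^{-\alpha}\big)^2dv+\int_s^t(t-v)^{-2\alpha}dv\le\frac{(t-s)^{2H}}{H}.$$
Hence, by (3),
$$\|I(D)_t-I(D)_s\|_k\le C_k|t-s|^H\sup_{v\le T}\|D_v\|_k.\tag{4}$$
By Kolmogorov's criterion, $I(D)$ has a continuous version. We always use this version, which is again admissible.

### The weights

Define $c$ by $1/c=\int_0^\infty z^{-a}(1+z)^{-1}dz$. For $u>0$ define a probability density on $(0,\infty)$ by
$$w_u(y)=\frac{c\,u^a}{y^a(u+y)}.$$
It has three properties:
$$\int_0^xw_u(y)(x-y)^{-\alpha}dy=(x+u)^{-\alpha}\qquad(x>0),\tag{5}$$
$$w_u\le(h/u)^\alpha\,w_h\qquad(0<u\le h),\tag{6}$$
$$\int_T^\infty w_h(y)\,dy\ge\frac c2\,(h/T)^a\qquad(0<h\le T).\tag{7}$$

For (5), substitute $z=\frac{(x+u)y}{u(x-y)}$ in $1=c\int_0^\infty z^\alpha\frac{dz}{z(1+z)}$, noting that $\frac{dz}{z(1+z)}=\frac{u\,dy}{y(u+y)}$. For (6), note that $u^\alpha w_u(y)=cy^{-a}\frac{u}{u+y}$ increases with $u$. For (7), use $h+y\le2y$ and $a<1$.

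## 3. Uniqueness

Theorem 1 rests on the following estimate. The error term $\theta$ is needed only for existence.

**Proposition 3.** *Let $\gamma\in(\frac12,1)$ and $0<h\le T$. Put*
$$p=\frac1{1-\gamma}>2,\qquad\delta=h^{Hp}.$$
*Let $D$ be admissible and $Z=I(D)$. Suppose that for $s\le T$,*
$$|D_s|\le L(|Z_s|+\theta_s)^\gamma,\qquad\text{where }\theta_s\ge0\text{ and }\|\theta_s\|_p\le\delta.$$
*Then*
$$\sup_{t\le T}E|Z_t|\le C\,T^a\,h^{Hp-a},$$
*where $C$ depends only on $\alpha,\gamma,L$.*

**Proof.** At negative times, set all processes equal to $0$ and $\mathcal F_s=\mathcal F_0$. Fix $t\in[0,T]$ and put
$$r=t-h,\qquad A=\int_0^\infty w_h(y)\,|Z_{r-y}|\,dy,\qquad V=A+\delta.$$
Both $A$ and $V$ are $\mathcal F_r$-measurable.

*Step 1: the old noise.* For $0<u\le h$ write $Z_{r+u}=F_u+N_u$, where
$$F_u=\int_{-\infty}^r(r+u-s)^{-\alpha}D_s\,dB_s,\qquad N_u=\int_r^{r+u}(r+u-s)^{-\alpha}D_s\,dB_s.$$
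Insert (5), with $x=r-s$, into $F_u$ and exchange the integrals. The stochastic Fubini theorem applies because $w_u(y)\,dy$ is a finite measure and $\sup_{v\le T}E\int_0^v(v-s)^{-2\alpha}D_s^2\,ds<\infty$. Together with (6), this gives
$$F_u=\int_0^\infty w_u(y)Z_{r-y}\,dy,\qquad|F_u|\le(h/u)^\alpha A.\tag{8}$$

*Step 2: the new noise.* Let
$$q=1+\sup_{0<u\le h}(u/h)^\alpha\,\|Z_{r+u}/V\|_p.$$
This is finite because $V\ge\delta$. For $0<v\le h$, the hypothesis and Jensen's inequality give
$$\|V^{-\gamma}D_{r+v}\|_p\le L\big(\|Z_{r+v}/V\|_p+1\big)^\gamma\le Lq^\gamma(h/v)^\alpha.$$
The factor $V^{-\gamma}$ is bounded and $\mathcal F_r$-measurable, so it can be moved inside the integral defining $N_u$. Since $2\alpha<1$, (3) gives
$$\|V^{-\gamma}N_u\|_p\le Cq^\gamma\Big(\int_0^u(u-v)^{-2\alpha}(h/v)^{2\alpha}dv\Big)^{1/2}\le Cq^\gamma(h/u)^\alpha\,h^H.\tag{9}$$
Now $V^{1-\gamma}\ge\delta^{1-\gamma}=h^H$, so $\|N_u/V\|_p\le Cq^\gamma(h/u)^\alpha$. With (8), this yields $q\le2+Cq^\gamma$. As $\gamma<1$, it follows that $q\le C$.

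Take $u=h$ in (9) and use $\gamma p=p-1$. We obtain
$$E\big[|N_h|^p/V^{p-1}\big]\le C\delta.\tag{10}$$

*Step 3: contraction.* Let $S=1$ if $F_h\ge0$, and $S=-1$ otherwise. Then
$$|F_h+N_h|-SN_h=\max\big(|F_h|,\,-|F_h|-2SN_h\big)\le\max(A,\,2|N_h|).$$
Since $S$ is $\mathcal F_r$-measurable, $E[SN_h]=0$. Therefore
$$E|F_h+N_h|\le E\max(A,\,2|N_h|).\tag{11}$$
For $x\ge0$ we have $\max(A,x)\le V+x^p/V^{p-1}$, as is seen by considering $x\le V$ and $x>V$. So (10) and (11) give
$$E|Z_t|\le EA+C\delta.$$
Let $M=\sup_{s\le T}E|Z_s|<\infty$. Since $Z_{r-y}=0$ for $y\ge T$, (7) gives $EA\le\big(1-\frac c2(h/T)^a\big)M$. Taking the supremum over $t$, we get $\frac c2(h/T)^aM\le C\delta$. ∎

**Proof of uniqueness in Theorem 1.** Let $X,X'$ be solutions, and put
$$\tau=\inf\{t:|X_t-X'_t|\ge1\},\qquad D_s=\mathbf 1_{\{s\le\tau\}}\big(\sigma(X_s)-\sigma(X'_s)\big).$$
Then $D$ is bounded. By locality of the Itô integral and continuity, $Z=I(D)$ equals $X-X'$ on $[0,\tau\wedge T]$. Hence $|D|\le L(|Z|\wedge1)^\gamma$ on $[0,T]$. This bound persists when $\gamma$ is decreased, so we may assume $\gamma_*<\gamma<1$. Then
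$$Hp-a=p\,\big(a\gamma-\tfrac12\big)>0.\tag{12}$$
Apply Proposition 3 with $\theta=0$ and let $h\downarrow0$. This gives $Z=0$, so $X=X'$ on $[0,\tau\wedge T]$. By continuity, $\tau>T$ almost surely. As $T$ was arbitrary, $X=X'$. ∎

## 4. Existence

Define the Euler scheme, one interval of length $1/n$ at a time, by
$$X^n=f+I\big(\sigma(\bar X^n)\big),\qquad\bar X^n_s=X^n_{\lfloor ns\rfloor/n}.$$
Since $\sigma$ has linear growth, each $X^n$ is admissible. It is adapted to the augmented filtration of $B$. In this section, constants may also depend on $T$, $f$ and $\sigma(0)$.

*Uniform bounds.* For $k\ge2$ and $\lambda>0$, put $[Y]=\sup_{t\le T}e^{-\lambda t}\|Y_t\|_k$. By (3),
$$[I(Y)]\le C_k\Big(\int_0^\infty v^{-2\alpha}e^{-2\lambda v}dv\Big)^{1/2}[Y]\le C_k\lambda^{-H}[Y].\tag{13}$$
Thus $[X^n]\le C+C_k\lambda^{-H}(1+[X^n])$. Taking $\lambda$ large shows that $\sup_n\sup_{t\le T}\|X^n_t\|_k<\infty$ for every $k$. By (4),
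$$\sup_{s\le T}\|X^n_s-\bar X^n_s\|_k\le C_k\varepsilon_n,\qquad\text{where }\ \varepsilon_n=n^{-H}+\sup_{\substack{s,t\le T\\|t-s|\le1/n}}|f(t)-f(s)|\ \downarrow0.$$

*The scheme is Cauchy.* For $n'\ge n$ put
$$Z=X^n-X^{n'},\qquad D=\sigma(\bar X^n)-\sigma(\bar X^{n'}),\qquad\theta=|X^n-\bar X^n|+|X^{n'}-\bar X^{n'}|.$$
Then $Z=I(D)$, $|D|\le L(|Z|+\theta)^\gamma$ and $\|\theta_s\|_k\le2C_k\varepsilon_n$.

If $\gamma<1$, apply Proposition 3 with $h$ defined by $h^{Hp}=2C_p\varepsilon_n$. For large $n$ we have $h\le T$, and (12) gives
$$\sup_{t\le T}E|X^n_t-X^{n'}_t|\le C\varepsilon_n^{(a\gamma-1/2)/H}.\tag{14}$$
If $\gamma=1$, then (13) gives $[Z]\le C\lambda^{-H}([Z]+\varepsilon_n)$. Taking $\lambda$ large again yields (14), whose exponent is now $1$.

*The limit.* By (14), the uniform moment bounds and Hölder's inequality, $X^n_t$ converges in every $L^k$, uniformly in $t\le T$. Call the limit $X_t$. By (4),
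$$\|(X-f)_t-(X-f)_s\|_k\le C_k|t-s|^H.$$
So $X$ has a continuous version, adapted to the augmented filtration of $B$. Moreover $\sigma(\bar X^n_s)\to\sigma(X_s)$ in $L^2$, uniformly in $s\le T$. By the Itô isometry, $X$ solves (1) on $[0,T]$. The scheme does not depend on $T$, so this defines a strong solution on $[0,\infty)$. Theorem 1 is proved. ∎

**Remark.** If $f$ is $H$-Hölder on $[0,T]$, as it is in [MS, Theorem 1.1], then (14) gives the rate
$$\sup_{t\le T}E|X^n_t-X_t|\le Cn^{-((1-\alpha)\gamma-1/2)}.$$
Setting $\alpha=0$ in the exponent gives the rate of Gyöngy and Rásonyi [GR] for ordinary SDEs.

## 5. The critical exponent: proof of Theorem 2

Now $\gamma=\gamma_*$, so $Hp=a$ and $\delta=h^a$. The error in Step 3 is then of the same order as the contraction. We show that it is in fact $o(h^a)$ at each fixed time.

### Localization

Let $X,X'$ be solutions. Fix $R>|f(0)|$ and put
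$$\tau=R\wedge\inf\{t:|X_t|\vee|X'_t|\ge R\},$$
$$G_s=\mathbf 1_{\{s\le\tau\}}\big(b(s,X_s)-b(s,X'_s)\big),\qquad D_s=\mathbf 1_{\{s\le\tau\}}\big(\sigma(s,X_s)-\sigma(s,X'_s)\big),$$
$$Z_t=\int_0^t(t-s)^{-\alpha}(G_s\,ds+D_s\,dB_s).$$
Then $Z=X-X'$ on $[0,\tau]$, so $|G|\le L|Z|$ and $|D|\le L|Z|^\gamma$ at all times. Since $G$ and $D$ are bounded and vanish after time $R$, we have $\sup_{t\ge0}\|Z_t\|_k<\infty$ for every $k$.

As $\tau\to\infty$ when $R\to\infty$, it suffices to show that $m(t)=E|Z_t|$ vanishes for almost every $t$.

### Steps 1–3 with a drift

Fix $t\ge0$, and define $r,A,V,N_u$ as in Section 3. Include in $F_u$ the drift accumulated before time $r$. Then (8) still holds, by the ordinary Fubini theorem for the drift, and
$$Z_{r+u}=F_u+N_u+Q_u,\qquad Q_u=\int_0^u(u-v)^{-\alpha}G_{r+v}\,dv.$$
Repeat Step 2 with the norm $\|\cdot\|_{2p}$ in place of $\|\cdot\|_p$, also in the definition of $q$. The derivation of (9) is unchanged, and the new term satisfies
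$$\|Q_u/V\|_{2p}\le Lq\int_0^u(u-v)^{-\alpha}(h/v)^\alpha dv\le Cq\,h^a(h/u)^\alpha.$$
Thus $q\le2+Cq^\gamma+Ch^aq$, and so $q\le C$ for $h\le h_0$. Here $C$ and $h_0>0$ do not depend on $t$. For such $h$,
$$\|Z_{r+u}/V\|_{2p}\le C(h/u)^\alpha,\qquad\|V^{-\gamma}N_h\|_{2p}\le Ch^H,\qquad\|N_h/V\|_{2p}\le C.\tag{15}$$
Inequality (11) is also unchanged. It gives
$$m(t)\le\int_0^\infty w_h(y)\,m(t-h-y)\,dy+L\int_0^hy^{-\alpha}m(t-y)\,dy+h^a\rho_h(t),\tag{16}$$
where
$$\rho_h(t)=\delta^{-1}E\big(2|N_h|-A\big)^+.$$

### The error vanishes

**Lemma 4.** *The functions $\rho_h$, $h\le h_0$, are uniformly bounded, and $\rho_h(t)\to0$ as $h\downarrow0$ for each $t$.*

**Proof.** Let $0<\eta\le1$. Since $A\ge\eta V-\eta\delta$,
$$\big(2|N_h|-A\big)^+\le\eta\delta+\big(2|N_h|-\eta V\big)^+\le\eta\delta+\frac{(2|N_h|)^{p+1}}{(\eta V)^p}.$$
Also $|N_h|^{p+1}/V^p=|V^{-\gamma}N_h|^p\,|N_h/V|$. The Cauchy–Schwarz inequality and (15) therefore give
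$$\rho_h(t)\le\eta+C\eta^{-p}\|N_h/V\|_2.$$
This proves boundedness. Since $\eta$ is arbitrary, it remains to show that $\|N_h/V\|_2\to0$.

On $\Omega\times(0,1)$, consider the finite measure $\mu=P\otimes(1-v)^{-2\alpha}dv$ and the functions $W_h(v)=|Z_{t-h+hv}|/V$. By the Itô isometry and the identity $h^{2H}=\delta^{2-2\gamma}$,
$$\|N_h/V\|_2^2\le L^2\int W_h^{2\gamma}\,(\delta/V)^{2-2\gamma}\,d\mu.\tag{17}$$
By (15),
$$\int W_h^2\,d\mu\le C\int_0^1v^{-2\alpha}(1-v)^{-2\alpha}dv<\infty$$
uniformly in $h$. Since $\gamma<1$ and $\delta/V\le1$, the integrands in (17) are uniformly integrable. So it suffices to show that they tend to $0$ in $\mu$-measure. We split $\Omega$ according to the value of
$$J=\int_0^\infty y^{-1-a}|Z_{t-y}|\,dy\in[0,\infty].$$

*On $\{J=\infty\}$.* Since $w_h(y)\ge c\,\delta\,(h+y)^{-1-a}$,
$$A/\delta\ge c\int_h^\infty y^{-1-a}|Z_{t-y}|\,dy\longrightarrow\infty.$$
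Hence $\delta/V\to0$. As $W_h$ is bounded in $L^2(\mu)$, the integrand in (17) tends to $0$ in measure on this event.

*On $\{J<\infty\}$.* Since $V\ge h^a$,
$$\int_0^1W_h(v)\,dv\le h^{-1-a}\int_0^h|Z_{t-y}|\,dy\le\int_0^hy^{-1-a}|Z_{t-y}|\,dy\longrightarrow0.$$
So on this event $W_h\to0$ in $P\otimes dv$-measure. The same holds in $\mu$-measure, because $\mu$ is finite and absolutely continuous with respect to $P\otimes dv$. As $\delta/V\le1$, the integrand again tends to $0$ in measure. ∎

### Conclusion

Choose $\lambda>0$ with $\frac c4\lambda^a=\frac La+1$, and put $\widehat m=\int_0^\infty e^{-\lambda t}m(t)\,dt<\infty$. For $h\le1/\lambda$, inequality (7) with $T=1/\lambda$ gives
$$\int_0^\infty e^{-\lambda y}w_h(y)\,dy\le1-\frac12\int_{1/\lambda}^\infty w_h(y)\,dy\le1-\frac c4\lambda^ah^a.$$
Multiply (16) by $e^{-\lambda t}$ and integrate over $t\ge0$. We obtain
$$\widehat m\le\Big(1-\frac c4\lambda^ah^a+\frac Lah^a\Big)\widehat m+h^a\int_0^\infty e^{-\lambda t}\rho_h(t)\,dt.$$
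By the choice of $\lambda$, this says that
$$\widehat m\le\int_0^\infty e^{-\lambda t}\rho_h(t)\,dt.$$
By Lemma 4 and dominated convergence, the right side tends to $0$ as $h\downarrow0$. Hence $\widehat m=0$, and $Z=0$ by continuity. Theorem 2 is proved. ∎
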